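\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}

\title[Ideal MHD near Couette flow]{A short proof of long-time stability for ideal magnetohydrodynamics near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knobel proved that, for the two-dimensional ideal MHD equations, Gevrey
perturbations of size $\eps$ of Couette flow with a constant magnetic field
remain of size $\eps$ up to times of order $\eps^{-1}$, while the vorticity and
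current grow linearly. We give a short, self-contained proof of this theorem in
its full range of parameters. The main new ingredient is a radial Fourier weight,
given by one explicit integral, which replaces the Bedrossian--Masmoudi weight.
With it the whole nonlinearity is controlled by one kernel inequality, and a
single energy is nonincreasing.
\end{abstract}

\maketitle

\section{Introduction}

Consider the ideal incompressible MHD equations on $\T\times\R$, where
$\T=\R/2\pi\Z$, with velocity $(y,0)+V$ and magnetic field $(\alpha,0)+B$. Let
$W=\nabla^\perp\cdot V$ and $J=\nabla^\perp\cdot B$ be the vorticity and the
current of the perturbation. We follow the shear by setting
\[
 u(t,x,y)=(v,b)(t,x,y)=(V,B)(t,x+ty,y),\qquad \nabla_t=(\p_x,\p_y-t\p_x).
\]
The equations become
\begin{equation}\label{eq:mhd}
\begin{aligned}
 \p_tv+v_2e_1+\nabla_t\Pi&=\alpha\p_xb+b\cdot\nabla_tb-v\cdot\nabla_tv,\\
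 \p_tb-b_2e_1&=\alpha\p_xv+b\cdot\nabla_tv-v\cdot\nabla_tb,\\
 \nabla_t\cdot v=\nabla_t\cdot b&=0.
\end{aligned}
\end{equation}
Frequencies are written $\xi=(k,\eta)\in\Z\times\R$, and $\int d\xi$ means
$\sum_k\int d\eta$. The Fourier transform is unitary, and $f_{\ne}$ is $f$ minus
its average in $x$. For given $s$ and $N$, the Gevrey norm\footnote{The proof is
unchanged if $|\xi|$ is read as $|k|+|\eta|$, here and in the definition of $r$
below.} is
\[
 \|f\|_{\G^\lambda}^2=\int\langle\xi\rangle^{2N}e^{2\lambda|\xi|^s}|\hat f(\xi)|^2\,d\xi .
\]

\begin{theorem}\label{thm:main}
Let $\alpha\neq0$, $\lambda_1>\lambda_2>0$ and $\frac12<s\le1$. There are
$c_*\in(0,1)$ and $K>0$, depending only on these four numbers, with the following
property. Let $N\ge0$, $0<\eps<c_0\le c_*$ and $T=c_0/\eps$. Let
$u_{\rm in}=(V_{\rm in},B_{\rm in})$ be real and divergence-free with
$\|u_{\rm in}\|_{\G^{\lambda_1}}\le\eps$. Then:
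\begin{enumerate}
\item[(A)] System \eqref{eq:mhd} has a smooth solution on $[0,T]$ with
$u(0)=u_{\rm in}$. It is unique in $C([0,T];H^3)$.
\item[(B)] For $0\le t\le T$ we have $\|u(t)\|_{\G^{\lambda_2}}\le C_N\,\eps$.
\item[(C)] For $0\le t\le T$ we have
\begin{align*}
 \|(V,B)(t)\|_{L^2}&\gtrsim\|u_{\rm in}\|_{L^2}
 &&\text{if }\ \|u_{\rm in}\|_{L^2}\ge Kc_0\eps,\\
 \|(W,J)(t)\|_{L^2}&\gtrsim\langle t\rangle\|u_{{\rm in},\ne}\|_{H^{-1}}
 &&\text{if }\ \|u_{{\rm in},\ne}\|_{H^{-1}}\ge Kc_0\eps .
\end{align*}
\end{enumerate}
\end{theorem}

Throughout, the constants $c,C$ and those implicit in $\lesssim$ and $\approx$
depend only on $\alpha,s,\lambda_1,\lambda_2$. The constant $C_N$ also depends
on $N$.

\subsection*{Known results}
For $N\ge5$ and mean-free data, Theorem~\ref{thm:main} is the main theorem of
Knobel \cite[Theorem 1]{K}, which is restated in the moving frame as
\cite[Theorem 2]{K}. We read ``mean-free'' as $u_{\rm in}=u_{{\rm in},\ne}$,
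since $x$-independent data are stationary and their vorticity and current cannot
grow. The hypothesis $\|u_{\rm in}\|_{H^{-1}}\ge Kc_0\eps$ of \cite{K} then
implies both hypotheses in (C).

To our knowledge, the proof in \cite{K} is the only previous one. The more recent
results on the ideal equations in \cite{Li,LWZ} concern the linearized problem.
The nonlinear results in \cite{Do,DKZ,K2,K3,KZ,LWZ,WYZ,ZZ} need viscosity or
resistivity.

The proof in \cite{K} adapts the resonance weight of Bedrossian and Masmoudi
\cite{BM}. That weight is defined recursively over critical time intervals, and
five lemmas about it are taken over from \cite{BM}. A further multiplier, with an
$\eps$-dependent frequency cutoff, handles the linear terms. The nonlinearity is
split into reaction, transport, remainder and average terms, most of which are
subdivided again. The $x$-averages need a second energy with an improved bound,
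and (C) needs another bootstrap.

\subsection*{What is new}
Our contribution is the proof, which uses none of these constructions and quotes
no result on fluid equations. Resonances are controlled by the function
\begin{equation}\label{eq:psi}
 \psi(t,r)=\int_0^rg(t,\rho)\,d\rho,\qquad
 g(t,\rho)=\max_{j=1,2,\dots}\ \frac1{j+|\rho-jt|}\qquad(t,r,\rho\ge0).
\end{equation}
The point is to integrate in \emph{frequency}, rather than to solve a growth
model in time. The regularity in frequency that commutator estimates require is
then immediate. The decay in time follows by applying the scaling vector field
$(1+t)\p_t+\rho\p_\rho$ to $g$. The threshold $s=\frac12$ comes from a one-line
bound on the level sets of $g$.

The resulting weight $A$ is a function of $t$ and $r=1+|\xi|$ only, and it
satisfies $r\p_rA\lesssim-T\p_tA$. Hence its decay absorbs the transport
commutator of \emph{any} smooth field of size $\eps\ll1/T$, whether or not that
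field decays in time. This is why the $x$-averages need no separate treatment. The
same weight absorbs the linear error, and it covers $s=1$ directly.

We keep from \cite{K} the linear change of unknowns in Section~\ref{sec:modes},
which builds on \cite{Do,K2,KZ}. The principle of paying for resonances with a
decreasing Fourier weight comes from \cite{BM}, and the use of a shrinking Gevrey
radius is classical (see \cite{LO}). Bounded weights that take all critical times
into account at once are used for dissipative problems in \cite{WZ,WYZ}.

\section{The equation for one frequency}\label{sec:modes}

For $u=(v,b)$ and $\tilde u=(\tilde v,\tilde b)$ put
\[
 Q(u,\tilde u)=\big(b\cdot\nabla_t\tilde b-v\cdot\nabla_t\tilde v,\ \
 b\cdot\nabla_t\tilde v-v\cdot\nabla_t\tilde b\big),\qquad Q=(Q_1,Q_2)=Q(u,u).
\]
Let $\xi_t=(k,\eta-kt)$, so that $\nabla_t$ has symbol $i\xi_t$. If
$\nabla_t\cdot v=\nabla_t\cdot b=0$, then
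\begin{equation}\label{eq:Q}
 \langle Q(u,\tilde u),\tilde u\rangle_{L^2}=0,\qquad
 |\hat Q|\lesssim|\xi_t|\,\big(|\hat u|*|\hat u|\big).
\end{equation}
The first fact is an integration by parts. The second follows by writing $Q$ in
divergence form.

The unit vector $n=(kt-\eta,k)/|\xi_t|$ is orthogonal to $\xi_t$. The divergence
conditions therefore say that $\hat v=pn$ and $\hat b=qn$ with scalars $p,q$.
Since $n\cdot\p_tn=0$, the components of \eqref{eq:mhd} along $n$ are
\begin{equation}\label{eq:pq}
 \p_tp=-ap+i\alpha kq+f_1,\qquad \p_tq=aq+i\alpha kp+f_2,
\end{equation}
where $a=n_1n_2$ and $f_j=n\cdot\hat Q_j$. This system is equivalent to
\eqref{eq:mhd}. Indeed, the component along $\xi_t$ of the velocity equation only
determines $\Pi$. That of the magnetic equation holds automatically, because
$\xi_t\cdot\p_t\hat b=k\hat b_2$ and $\nabla_t\cdot Q_2=0$.

For $k=0$ we have $a=0$. For $k\ne0$ we have $a=\tau/(1+\tau^2)$ with
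$\tau=t-\eta/k$, and so $\p_ta+a^2=(1+\tau^2)^{-2}$. To remove the
non-integrable coefficient $a$, set
\[
 \gamma=\frac a{i\alpha k}\quad(\gamma=0\text{ if }k=0),\qquad
 P=p+\gamma q,\qquad U=(P,q).
\]
Both $|\gamma|$ and $|\gamma||\xi_t|$ are at most $1/|\alpha|$. In particular
$|U|\approx|\hat u|$. By \eqref{eq:pq},
\begin{equation}\label{eq:Pq}
 \p_tP=i\alpha kq+(\p_t\gamma+a\gamma)q+f_1+\gamma f_2,\qquad
 \p_tq=i\alpha kP+f_2 .
\end{equation}
The remaining coefficient is integrable in time:
\begin{equation}\label{eq:ell}
 \ell:=|\p_t\gamma+a\gamma|=\frac{|k|^3}{|\alpha||\xi_t|^4},\qquad
 \int_\R\ell\,dt\le\frac\pi{2|\alpha|}.
\end{equation}
In $\p_t|U|^2$ the terms with $i\alpha k$ cancel. The forcing contributes
$2\re(\bar pf_1+\bar qf_2)=2\re(\overline{\hat u}\cdot\hat Q)$, up to an error
$O(|\gamma||\hat u||\hat Q|)$. By \eqref{eq:Q} we obtain
\begin{equation}\label{eq:mode}
 \p_t|U|^2\le\ell|U|^2+2\re\big(\overline{\hat u}\cdot\hat Q\big)
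 +C|\hat u|\,\big(|\hat u|*|\hat u|\big).
\end{equation}

From now on, functions of $r$ are regarded as functions of $\xi$ through
$r=1+|\xi|$. The inequality $1+t\le(1+|\tau|)(1+|\eta|)$ gives
\begin{equation}\label{eq:mix}
 \frac{|k|}{|\xi_t|}\le\frac{2r}{1+t}.
\end{equation}

\section{The weight}

Fix $\sigma=\frac s2+\frac14\in(\frac12,s)$ and $\beta=\sigma-\frac12$. We often
omit the argument $t$.

\begin{lemma}\label{lem:g}
The functions in \eqref{eq:psi} are locally Lipschitz and satisfy the following.
\begin{enumerate}
\item[(a)] $g\le1$ and $g(\rho)\le(1+|\rho-\rho'|)\,g(\rho')$.
\item[(b)] $|\xi_t|^{-1}\le4g(t,1+|\xi|)$ if $k\ne0$.
\item[(c)] $\psi(r+m)-\psi(r)\le2\sqrt m$ for $r,m\ge0$.
\item[(d)] For almost every $t$ and all $r\ge0$,
\[
 \p_t\psi(t,r)\le-\frac{r\,g(t,r)}{1+t}+\frac{6r^\sigma}{(1+t)^{1+\beta}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=1/g=\min_j(j+|\rho-jt|)\ge1$. On a bounded set of $(t,\rho)$ only finitely
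many $j$ matter, so $h$ is continuous and piecewise affine there.

(a) This holds because $h\ge1$ and $h$ is $1$-Lipschitz in $\rho$.

(b) Take $j=|k|$. Since $0\le1+|\xi|-|\eta|\le2|k|$, we get
$h(t,1+|\xi|)\le3|k|+|\eta-kt|\le4|\xi_t|$.

(c) The set $\{\rho:h<R\}$ has measure at most
$\sum_{1\le j<R}2(R-j)\le R^2$. By the layer-cake formula,
\[
 \int_r^{r+m}g\,d\rho\le\int_0^\infty\min(m,z^{-2})\,dz=2\sqrt m .
\]

(d) Let $X=(1+t)\p_t+\rho\p_\rho$. On each affine piece we have
$h=j\pm(\rho-jt)$ with $\pm(\rho-jt)\ge0$, and so $Xh=|\rho-jt|\mp j\ge-h$. Thus
$Xg\le g$ almost everywhere, which means that
$(1+t)\p_tg\le2g-\p_\rho(\rho g)$. Integration over $[0,r]$ gives
\[
 (1+t)\p_t\psi\le2\psi-rg .
\]
It remains to check that $\psi\le3r^\sigma(1+t)^{-\beta}$. If $r\ge(1+t)/2$, this
follows from $\psi\le2\sqrt r$. Otherwise $h\ge1+t-\rho\ge(1+t)/2$ on $[0,r]$, and
so $\psi\le2r/(1+t)\le2r^\sigma(1+t)^{-\sigma}$.
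\end{proof}

Put $\delta=(\lambda_1-\lambda_2)/2$ and $M=1+4/|\alpha|$, and note that
$T=c_0/\eps>1$. For $0\le t\le T$ and $r\ge1$ define the weight $A$ and the rate
$D$ by
\begin{align*}
 \log A(t,r)&=\Big(\lambda_2+\delta-\frac{\delta t}T\Big)r^s
 +M\Big(1+\frac6{\beta(1+t)^\beta}\Big)r^\sigma+M\psi(t,r),\\
 D(t,r)&=r^s+r\,g(t,r).
\end{align*}
The term with $r^\sigma$ has two purposes. It cancels the last term in
Lemma~\ref{lem:g}(d), and it provides the gain in \eqref{eq:prod} below, even
when $s=1$. Lemma~\ref{lem:g}(a) and the inequality $R/r\le1+|r-R|$ give
\begin{equation}\label{eq:D}
 1\le D(r)\le2r,\qquad \frac{D(r)}r\le(1+|r-R|)\frac{D(R)}R\qquad(r,R\ge1).
\end{equation}

\begin{lemma}\label{lem:A}
Uniformly in $T$ and $t$, and almost everywhere where derivatives occur,
\begin{gather}
 e^{\lambda_2r^s+r^\sigma}\le A(r)\lesssim e^{\lambda_1r^s},\label{eq:size}\\
 0\le\p_r\log A\lesssim D/r,\label{eq:dr}\\
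 A(R+m)\lesssim m^{-6}A(R)A(m)\qquad(1\le m\le R),\label{eq:prod}\\
 2\p_t\log A+\ell\le-cD/T,\qquad c=\min(2\delta,1).\label{eq:dt}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:size} and \eqref{eq:dr} follow from $0\le\psi\le2\sqrt r$,
$\p_r\psi=g$ and $\frac12<\sigma<s$.

For $m\le R$, concavity gives $(R+m)^s\le R^s+m^s$ and
$(R+m)^\sigma\le R^\sigma+\sigma m^\sigma$. Together with Lemma~\ref{lem:g}(c)
this proves \eqref{eq:prod}:
\[
 \log\frac{A(R+m)}{A(R)A(m)}\le M\big(2\sqrt m-(1-\sigma)m^\sigma\big)\le C-6\log m .
\]

Finally, Lemma~\ref{lem:g}(d) gives the first inequality below. For $k\ne0$, the
second follows from \eqref{eq:ell}, \eqref{eq:mix} and Lemma~\ref{lem:g}(b); for
$k=0$ it is trivial:
\[
 \p_t\log A\le-\frac{\delta r^s}T-M\frac{rg}{1+t},\qquad
 \ell\le\frac1{|\alpha|}\cdot\frac{|k|}{|\xi_t|}\cdot\frac1{|\xi_t|}
 \le\frac8{|\alpha|}\cdot\frac{rg}{1+t}.
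\]
Since $2M-8/|\alpha|=2$ and $1+t\le2T$, we obtain \eqref{eq:dt}.
\end{proof}

\section{The nonlinear estimate}

\begin{lemma}\label{lem:nl}
Let $0\le t\le T$. Let $u=(v,b)\in L^2$ be real, with
$\nabla_t\cdot v=\nabla_t\cdot b=0$ and $\hat u$ compactly supported. Then
\[
 \Big|\int A^2\,\overline{\hat u}\cdot\hat Q\,d\xi\Big|
 +\int A^2|\hat u|\,\big(|\hat u|*|\hat u|\big)\,d\xi
 \lesssim\|A\hat u\|_{L^2}\,\|\sqrt D\,A\hat u\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi'+\xi''$, where $\xi'$ is the frequency of the transporting field,
and let $r'=1+|\xi'|$, $r''=1+|\xi''|$. The transport symbol satisfies
\begin{equation}\label{eq:symbol}
 |n(t,\xi')\cdot\xi''_t|=\frac{|k'\eta''-\eta'k''|}{|\xi'_t|}
 \le\frac{|\xi'|}{|\xi'_t|}\,r''\le4D(r')\,r''.
\end{equation}
Here we used Lemma~\ref{lem:g}(b) if $k'\ne0$, and $\xi'_t=\xi'$ if $k'=0$.

Regard $A$ as a Fourier multiplier. By \eqref{eq:Q}, the first integral in the
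lemma equals $\langle AQ(u,u)-Q(u,Au),Au\rangle$. By \eqref{eq:symbol}, the whole
left side is therefore at most
\begin{equation}\label{eq:tri}
 C\iint\mathcal K\,A(r)\,|\hat u(\xi)|\,|\hat u(\xi')|\,|\hat u(\xi'')|\,d\xi'd\xi'',
 \qquad \mathcal K=A(r)+|A(r)-A(r'')|\,D(r')\,r''.
\end{equation}
Let $R=\max(r',r'')$ and $m=\min(r',r'')$. The triangle inequality gives
$1+|r-R|\le m$. We claim that
\[
 \mathcal K\lesssim m^3D(R)\,A(R+m).
\]
If $(r',r'')=(R,m)$, this is clear, because $A$ is increasing and $D\ge1$. If
$(r',r'')=(m,R)$, then \eqref{eq:dr} and \eqref{eq:D} show that
$\p_rA\lesssim A(R+m)\,mD(R)/R$ on the interval between $r$ and $R$. This interval
has length at most $m$, and $D(r')r''\le2mR$. The claim follows.

By \eqref{eq:D} we also have $D(R)\le m^2D(r)$. Hence \eqref{eq:prod} gives
\[
 \mathcal K\lesssim\sqrt{D(r)}\cdot\sqrt{D(R)}\,A(R)\cdot m^{-2}A(m).
\]
By the Cauchy--Schwarz and Young inequalities, \eqref{eq:tri} is at most
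$C\|\sqrt DA\hat u\|_{L^2}^2\|r^{-2}A\hat u\|_{L^1}$. This proves the lemma,
since $r^{-2}\in L^2(\Z\times\R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{The energy decreases}
Let $\chi_L$ be the indicator function of $\{|\xi|\le L\}$. In \eqref{eq:pq},
replace $\hat Q$ by $\chi_L\hat Q$ and the data by $\chi_L\hat u_{\rm in}$. This
gives an ordinary differential equation in $L^2(\{|\xi|\le L\})$ with locally
Lipschitz right side, and it preserves the reality of $u$. Let $u=u^L$ be its
local solution. Since $\chi_L\hat u=\hat u$, inequality \eqref{eq:mode} still
holds. The energy
\[
 E(t)=\int A^2|U|^2\,d\xi\approx\|A\hat u\|_{L^2}^2
\]
is locally Lipschitz. By \eqref{eq:mode}, \eqref{eq:dt} and Lemma~\ref{lem:nl},
\begin{equation}\label{eq:energy}
 E'(t)\le\Big(C\sqrt{E(t)}-\frac cT\Big)\int DA^2|U|^2\,d\xi .
\end{equation}
By \eqref{eq:size} we have $\sqrt{E(0)}\lesssim\eps=c_0/T$. So the bracket is
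negative at $t=0$ if $c_*$ is small enough. By continuity it stays negative, and
$E$ is nonincreasing. Thus $u^L$ exists on $[0,T]$ and, uniformly in $L$,
\begin{equation}\label{eq:bound}
 \|A\hat u(t)\|_{L^2}\lesssim\eps\qquad(0\le t\le T).
\end{equation}

\subsection*{Proof of (A) and (B)}
By \eqref{eq:bound}, the $u^L$ are bounded in every Sobolev space $H^j$. So they
solve \eqref{eq:pq} up to an error of size $C_T/L$ in $L^2$, where $C_T$ may
depend on $T$ but not on $L$. For $L\le L'$ put $w=u^L-u^{L'}$. The difference of
the two nonlinearities is $Q(u^L,w)+Q(w,u^{L'})$, and the first term is orthogonal
to $w$ by \eqref{eq:Q}. Since $|a|\le1$, we get
\[
 \frac d{dt}\|w\|_{L^2}^2\le C_T\big(\|w\|_{L^2}^2+L^{-2}\big).
\]
By Gr\"onwall's inequality and interpolation, $u^L$ converges in $C([0,T];H^j)$
for every $j$. The limit $u$ is a smooth solution with data $u_{\rm in}$. The same
computation for two exact solutions gives uniqueness in $C([0,T];H^3)$. By Fatou's
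lemma $u$ satisfies \eqref{eq:bound}. This gives (B), by \eqref{eq:size} and
$r^N\le C_Ne^{r^\sigma}$.

\subsection*{Proof of (C)}
For almost every $\xi$, \eqref{eq:Pq} gives
$\big|\p_t|U|\big|\le\ell|U|+C|\hat Q|$. We apply Gr\"onwall's inequality backward
in time and use \eqref{eq:ell} to obtain
\begin{equation}\label{eq:back}
 |\hat u_{\rm in}(\xi)|\lesssim|\hat u(t,\xi)|+\int_0^t|\hat Q(t',\xi)|\,dt' .
\end{equation}
The symbol in \eqref{eq:symbol} is at most $8r'r''$. Hence, by \eqref{eq:bound},
\[
 \|Q\|_{L^2}\lesssim\|r\hat u\|_{L^1}\|r\hat u\|_{L^2}\lesssim\eps^2,
\]
and the last term in \eqref{eq:back} has $L^2$ norm at most
$C\eps^2T=Cc_0\eps$.

The shear preserves area, so $\|(V,B)\|_{L^2}=\|\hat u\|_{L^2}$ and
$\|(W,J)\|_{L^2}=\big\||\xi_t|\hat u\big\|_{L^2}$. For $k\ne0$,
\eqref{eq:mix} gives $r^{-1}\le2|\xi_t|/(1+t)$. Now take the $L^2$ norm of
\eqref{eq:back}, first as it stands and then after multiplying by
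$r^{-1}\mathbf 1_{k\ne0}$. With a constant $C_1=C_1(\alpha,s,\lambda_1,\lambda_2)$,
\begin{align*}
 \|u_{\rm in}\|_{L^2}&\le C_1\|(V,B)(t)\|_{L^2}+C_1c_0\eps,\\
 \|u_{{\rm in},\ne}\|_{H^{-1}}&\le C_1\langle t\rangle^{-1}\|(W,J)(t)\|_{L^2}+C_1c_0\eps .
\end{align*}
This proves (C) with $K=2C_1$. \qed

\begin{remark}
The proof also gives \cite[Corollary 1]{K}: (A) and (B) remain true if
$\nu\Delta_tv$ and $\kappa\Delta_tb$ are added to the right sides of
\eqref{eq:mhd}, where $\Delta_t=\nabla_t\cdot\nabla_t$ and
$0\le\nu,\kappa\le\eps$. Indeed, since $|\gamma||\xi_t|\le1/|\alpha|$, the new
terms contribute
\[
 -2|\xi_t|^2\Big(\nu|P|^2+\kappa|q|^2+(\kappa-\nu)\re(\bar P\gamma q)\Big)
 \le\frac\eps{2\alpha^2}|U|^2
\]
to \eqref{eq:mode}. This adds $C\eps=Cc_0/T$ to the bracket in \eqref{eq:energy},
which remains negative for small $c_*$. In the estimate for $w$ the new terms are
nonpositive.
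\end{remark}

\end{document}
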